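\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}

\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Stable Matching with Evolving Preferences in Arbitrary Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stable matching when the preference lists of $2n$ agents change by
random adjacent swaps, which an algorithm can discover only by making one
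comparison per time-step. Kanade, Leonardos and Magniez maintain $O(\log^2 n)$
blocking pairs when the initial lists are uniformly random, but only
$O(n\log n)$ when they are arbitrary. We break this linear barrier. From any
initial lists, a matching with $O(n^{2/3}\log^2 n)$ blocking pairs can be
maintained if computation between queries is unrestricted. In polynomial time,
one can maintain a matching that is exactly stable once $O(\sqrt n\log^3 n)$
agents are set aside. Both bounds hold in expectation and with high probability
at every time-step after the first $O(n^2\log n)$.
\end{abstract}

\section{Introduction}

The participants of a large matching market keep changing their minds, and they
rarely tell the clearinghouse. By the time it has collected all the preference
lists, each of them is slightly out of date. A stable matching computed from
such lists can leave a constant fraction of the participants in blocking pairs.
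We ask whether this can be avoided in every market.

The question belongs to the \emph{evolving data model} of Anagnostopoulos, Kumar,
Mahdian and Upfal~\cite{AKMU}, where the input undergoes small random changes
and the scarce resource is the rate at which it can be queried. Optimal bounds
for sorting are now known in this model~\cite{BDEGJ,GKL}. Kanade, Leonardos and
Magniez~\cite{KLM} brought stable matching into it. There are $n$ agents on each
side. In every time-step the algorithm makes one comparison, and a constant
number of random adjacent swaps occur in the lists.

For uniformly random initial lists, the algorithm of~\cite{KLM} maintains
$O(\log^2 n)$ blocking pairs. It relies on the Gale--Shapley
algorithm~\cite{GS} making only $O(n\log n)$ proposals on such lists, which
already fails when all agents share one ranking. The evolution does eventually
make any lists uniform, but mixing takes on the order of $n^4\log n$
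time-steps~\cite{Wilson}. For arbitrary lists the bound of~\cite{KLM} is
$O(n\log n)$, and they show that a black-box use of their sorting guarantee cannot
do better. To our knowledge no sublinear bound was known.

The obstacle is easy to describe. Finding a stable matching takes $\Omega(n^2)$
queries in the worst case~\cite{GNOR}. In that time every agent's partner has a
constant chance of being swapped with a neighbour in the list. To get below $n$
blocking pairs, an algorithm must turn approximate lists into an almost stable
matching with $o(n^2)$ fresh queries. Yet correcting a single swap can change
everyone's partner, and so make a new set of outdated comparisons relevant.

We prove the following results. The first two hold for arbitrary unknown initial
lists, in expectation and with high probability, at every time-step after the
first $O(n^2\log n)$.

\begin{enumerate}[label=(\roman*)]
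\item A matching with $O(n^{2/3}\log^2 n)$ blocking pairs can be maintained
(Theorem~\ref{thm:main}).
\item A polynomial-time algorithm maintains a matching whose blocking pairs
all meet one set of $O(\sqrt n\log^3 n)$ agents (Theorem~\ref{thm:poly}).
\item Both results come from static theorems. Suppose that every rank is known
up to an additive constant. If the agents' lists are independent and can be
sampled, then $O(n\varepsilon^{-2}\log(1/\varepsilon))$ non-adaptive comparisons
give a matching with $\varepsilon n$ blocking pairs (Theorem~\ref{thm:static1}).
If the errors are arbitrary, then $O(n\varepsilon^{-1}\log^2 n)$ adaptive
comparisons give a matching that is stable outside $\varepsilon n+O(\log n)$
agents (Theorem~\ref{thm:static2}).
\end{enumerate}

The randomness of the swaps is needed: against adversarial swaps, both measures
can be forced to be $\Omega(n)$ (Remark~\ref{rem:adv}). Our results have two
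limitations. The algorithm in~(i) solves one NP optimization problem per round.
This is permitted in the model as stated in~\cite{GKL}, whereas~\cite{KLM} allow
only polynomial time between queries. Also, we do not know whether the exponents
$2/3$ and $1/2$ are optimal.

For~(i) we show that a small family of sparse graphs contains every stable
matching of every profile close to a given one. The proof applies the container
method of Kleitman and Winston~\cite{KW}, with the dyadic counting described by
Samotij~\cite{Samotij}. Concentration of measure then shows that the container
of a \emph{simulated} market holds an almost stable matching of the real one.
This combination is in the spirit of partial colouring~\cite{Spencer}, and
choosing queries from simulated inputs is familiar from stochastic
matching~\cite{BDH}. For~(ii) we describe matchings by cutoffs~\cite{Adachi,AL}
and use the $\ell_1$-nonexpansiveness of stable matching~\cite{Feder}. Similar
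discounted systems are used for the ARRIVAL problem~\cite{Haslebacher,FK}. We
combine this with recursive regularization~\cite{AllenZhu} and a linear
programming version of the idea of asking the likely queries first~\cite{IR}.

Other work on finding stable matchings with little information bounds the number
of interviews needed for interim stability in random or tiered
markets~\cite{ACRS,AASY,BGR}, or compares the number of queries with an offline
optimum~\cite{Bampis}. Changes that are reported to the algorithm are studied
in~\cite{Bredereck}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ always denotes the $\ell_1$ norm.
Fix any constant $\kappa\ge2$. \emph{With high probability} means with
probability $1-O(n^{-\kappa})$. Constants, including those in the algorithms,
may depend on $\kappa$ and on the evolution rate. We assume that $n$ is large.

\subsection{Stable Matching}

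Let $A$ and $B$ be disjoint sets of $n$ agents each. A \emph{profile} $\pi$ gives
each agent $z$ a list $\pi_z$, which is a bijection from the other side to
$[n]$; rank $1$ is best. Let $U(\pi_z,v)=\{v':\pi_z(v')<\pi_z(v)\}$. Matchings
are perfect, and $M(z)$ is the partner of $z$ in $M$. A pair $(x,y)\in A\times B$
\emph{blocks} $M$ if
\begin{equation}\label{eq:block}
y\in U(\pi_x,M(x))\quad\text{and}\quad x\in U(\pi_y,M(y)).
\end{equation}
Let $\bp_\pi(M)$ be the number of blocking pairs. Adding one agent to one of the
sets $U(\pi_z,M(z))$ creates at most one more pair satisfying~\eqref{eq:block}.
Every profile has a \emph{stable} matching, meaning one with
$\bp_\pi(M)=0$~\cite{GS}.

Let $\cov_\pi(M)$ be the least size of a set of agents that meets every blocking
pair. Removing these agents and their partners leaves a stable matching of the
remaining market.

Two lists of $z$ are \emph{$w$-close} if no agent's ranks in them differ by more
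than the integer $w\ge1$. Two profiles are $w$-close if all corresponding lists
are. If $\pi$ is $w$-close to $\rho$, then
\begin{equation}\label{eq:far}
\rho_z(v')<\rho_z(v)-2w\quad\Longrightarrow\quad \pi_z(v')<\pi_z(v).
\end{equation}
So $\rho$ determines $U(\pi_z,v)$ except for the at most $4w$ agents $v'\neq v$
with $|\rho_z(v')-\rho_z(v)|\le 2w$. A \emph{probe} of $(z,v)$ compares $v$ with
these agents in the list of $z$, and returns the resulting set $\hat U_z(v)$.

\subsection{Model for evolving input}

We use the model of~\cite{KLM}. The initial profile is arbitrary and unknown. In
each time-step the algorithm asks one agent to compare two agents of the other
side. Then $\alpha=\Theta(1)$ independent \emph{evolution events} occur. An event
picks an agent $z$ and a \emph{boundary} $i\in[n-1]$ uniformly at random, and
swaps the agents of ranks $i$ and $i+1$ in the list of $z$. We say that it
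\emph{moves} these two agents. The profile at the end of time-step $t$ is $\pi^t$.

It is convenient to split this randomness in two. The \emph{schedule} is the
sequence of chosen agents. Independently, every agent has a \emph{tape} of
independent uniform boundaries, and uses its next entry whenever it is chosen.

\subsection{Concentration bounds}

We use the following standard bounds (see~\cite{McDiarmid}), together with the
usual Chernoff bounds for binomial variables.

\begin{theorem}\label{thm:conc}
\begin{enumerate}[label=(\alph*)]
\item Let $X_1,X_2,\dots$ be finitely many Boolean variables. Suppose that
$X_k=1$ with probability at most $p_k$ given any values of the earlier ones.
Then $\Pr[\sum_k X_k\ge b]\le 2^{-b}$ for all $b\ge 6\sum_k p_k$.
\item Let $X$ be a function of $k$ independent variables, such that changing one
of them changes $X$ by at most $D$. Then
$\Pr[|X-\E X|\ge b]\le2\exp(-2b^2/(kD^2))$.
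\end{enumerate}
\end{theorem}

\subsection{Sorting evolving permutations}

Both of our dynamic algorithms run a \emph{sorting process} on the even
time-steps. It works in \emph{sweeps}. A sweep runs mergesort on each of the $2n$
lists in a fixed order, and gives each a \emph{slot} of
$L=2n\lceil\log_2 n\rceil$ time-steps. Thus a sweep lasts
$S=2nL=\Theta(n^2\log n)$ time-steps. We will need to know where its errors lie.

\begin{lemma}\label{lem:merge}
Let $\sigma_z$ be the output of a slot and $\theta_z$ the true list at its end.
Let $D_z$ be the set of boundaries at which this list was swapped during the
slot. Then $\sigma_z$ and $\theta_z$ differ by at most $|D_z|$ in every rank.
Moreover, if $\sigma_z(v)\ne\theta_z(v)$, then $D_z$ contains $\theta_z(v)$ or
$\theta_z(v)-1$.
\end{lemma}
\begin{proof}
If $i\notin D_z$, the set of the top $i$ agents is constant during the slot, and
its members win all comparisons against non-members. By induction, every merge
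outputs members before non-members. Hence $\sigma_z$ and $\theta_z$ have the same
top $i$ agents for all $i\notin D_z$. Both statements follow.
\end{proof}

\begin{lemma}\label{lem:close}
There is an integer $w_0=\Theta(\log n)$ such that, for every $T\ge2S$, the
following event $\cE$ holds with high probability. Between times
$\max(0,T-3S)$ and $T+S$, no agent is moved more than $w_0$ times in any one
list, and no list is swapped more than $w_0$ times during one of its own slots.
On $\cE$, the outputs of the last two sweeps completed by time $T$ are
$2w_0$-close to $\pi^t$ throughout this period.
\end{lemma}
\begin{proof}
An event moves a given agent in a given list with probability at most
$1/(n(n-1))$, and there are at most $4\alpha S$ events. Each of the $\alpha L$
events of a slot hits the list being sorted with probability $1/(2n)$. In both
cases the probabilities sum to $O(\log n)$, so Theorem~\ref{thm:conc}(a) and a
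union bound apply. The last statement follows from Lemma~\ref{lem:merge}.
\end{proof}

\section{Two static problems}

In this section the algorithm is given a profile $\rho$, and the unknown profile
$\pi$ is $w$-close to it. We first treat errors that are independent across
agents, and bound the number of blocking pairs. We then treat arbitrary errors,
and bound $\cov_\pi$.

\subsection{Independent errors}

\begin{definition}
A pair $e=(x,y')$ \emph{excludes} a pair $e'=(x',y)$ if
$\rho_x(y)<\rho_x(y')-2w$ and $\rho_y(x)<\rho_y(x')-2w$. A matching is
\emph{plausible} if none of its pairs excludes another.
\end{definition}

By~\eqref{eq:far}, if a matching contains such $e$ and $e'$, then $(x,y)$ blocks
it. So every stable matching of every profile $w$-close to $\rho$ is plausible.
Large sets of pairs contain many exclusions.

\begin{lemma}\label{lem:supersat}
Every $H\subseteq A\times B$ of size $m\ge16wn$ contains a pair that excludes at
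least $m^2/(200n^2)$ pairs of $H$.
\end{lemma}
\begin{proof}
Call a pair of $H$ \emph{low} at its endpoint $z$ if fewer than $m/(4n)$ pairs of
$H$ at $z$ are ranked below it by $\rho_z$. At most $2n(m/(4n)+1)\le5m/8$ pairs
are low at some endpoint. Let $(x,y)$ be one of the others. At least
$m/(4n)-2w\ge m/(8n)$ pairs $e=(x,y')\in H$ satisfy $\rho_x(y')>\rho_x(y)+2w$.
Likewise, at least $m/(8n)$ pairs $e'=(x',y)\in H$ satisfy
$\rho_y(x')>\rho_y(x)+2w$. Each such $e$ excludes each such $e'$, and the ordered
pair $(e,e')$ determines $(x,y)$. So the average pair of $H$ excludes at least
$\frac38(m/(8n))^2\ge m^2/(200n^2)$ others.
\end{proof}

\begin{lemma}[Containers]\label{lem:container}
Let $16w\le d\le n$ and $h=2000(n/d)\ln d$. For every plausible matching $M$ one
can compute in polynomial time a set $C(M)\supseteq M$ of at most $2dn$ pairs, in
such a way that the family $\cC=\{C(M):M\text{ plausible}\}$ has at most $e^h$
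members. The family depends only on $\rho$, $w$ and $d$.
\end{lemma}
\begin{proof}
We run the algorithm of Kleitman and Winston. Start with $H=A\times B$ and
$R=\emptyset$. While $|H|>dn$, take the pair $e\in H$ that excludes the most
pairs of $H$, breaking ties in a fixed order, and remove it from $H$. If
$e\in M$, call the iteration a \emph{hit}, add $e$ to $R$, and also remove from
$H$ every pair that $e$ excludes. At the end let $C(M)=H\cup R$. Since $M$ is
plausible, $M\subseteq H\cup R$ throughout. Also $|C(M)|\le dn+n$.

The run is determined by which iterations are hits. For $D=2^jd$ with $j\ge0$,
consider the iterations that start with $Dn<|H|\le2Dn$. There are at most $N=2Dn$
of them. By Lemma~\ref{lem:supersat} each hit among them removes at least
$D^2/200$ pairs, so at most $k=400n/D$ are hits. Since $N/k=D^2/200\ge1$, the hits
can be placed in at most
$\sum_{i\le k}\binom Ni\le(eN/k)^k\le D^{2k}$ ways. Therefore
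\[
\ln|\cC|\le\sum_{j\ge0}\frac{800n}{2^jd}\ln(2^jd)
=\frac{1600n}{d}(\ln d+\ln2)\le h.\qedhere
\]
\end{proof}

A container chosen without looking at $\pi$ need not contain any stable matching
of $\pi$. However, there are so few containers that the quality of the best
matching in each of them is concentrated, for all of them at once.

\begin{theorem}\label{thm:static1}
Let $\mu$ be a distribution on profiles $w$-close to $\rho$, under which the $2n$
lists are independent. Let $\pi$ and $\pi'$ be independent samples from $\mu$, and
let $M'$ be a stable matching of $\pi'$. With $d$ and $h$ as in
Lemma~\ref{lem:container}, with probability at least $1-4e^{-h}$ the set $C(M')$
contains a matching $M$ with
\[
\bp_\pi(M)\le 8w\sqrt{2nh}=O\Bigl(wn\sqrt{(\log d)/d}\Bigr).
\]
Given $\rho$ and $\pi'$, at most $16wdn$ non-adaptive comparisons in $\pi$ suffice
to find such a matching.
\end{theorem}
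\begin{proof}
For $C\in\cC$ let $X_C(\pi)$ be the minimum of $\bp_\pi(M)$ over the matchings
$M\subseteq C$. By~\eqref{eq:far}, replacing $\pi_z$ by another list $w$-close to
$\rho_z$ changes every $\bp_\pi(M)$ by at most $4w$. The same is then true of
$X_C$. Let $b=4w\sqrt{2nh}$. Theorem~\ref{thm:conc}(b) gives
$\Pr[|X_C-\E X_C|\ge b]\le2e^{-2h}$. By a union bound, with probability at least
$1-4e^{-h}$ we have
\[
X_C(\pi)\le X_C(\pi')+2b\qquad\text{for all }C\in\cC.
\]
For $C=C(M')$ we have $X_C(\pi')=0$, which proves the bound. Probing each pair of
$C(M')$ from both ends determines $\bp_\pi(M)$ for all $M\subseteq C(M')$.
\end{proof}

\subsection{Arbitrary errors}

We now search for \emph{cutoffs} $c\in\mathbb R^{A\cup B}$, where agent $z$
accepts the first $c_z$ agents of its list. A \emph{rank assignment} $r$ gives an
integer $r_z(v)$ to every agent $z$ and every $v$ on the other side. It need not
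consist of bijections. Let $\varphi(\xi)=\min(1,\max(0,\xi))$. For a pair
$e=(x,y)$ and an agent $z$, define the \emph{flow} and the \emph{excess}
\[
f_e(c;r)=\min\bigl\{\varphi(c_x-r_x(y)+1),\ \varphi(c_y-r_y(x)+1)\bigr\},\qquad
F_z(c;r)=\sum_{e\ni z}f_e(c;r)-1.
\]
If $M$ is stable for $\pi$ and $c^*_z=\pi_z(M(z))$, then $f(c^*;\pi)$ is the
indicator vector of $M$, so $F(c^*;\pi)=0$. Conversely, small excess gives an
almost stable matching.

\begin{lemma}\label{lem:round}
From $f(c;r)$ one can compute in polynomial time a matching $M$ and a set $Z$ of
at most $3\|F(c;r)\|$ agents with the following property. For any profile $\pi$,
every pair that blocks $M$ contains an agent of $Z$, or an agent $z$ with
$\varphi(c_z-r_z(v)+1)\ne\varphi(c_z-\pi_z(v)+1)$ for some $v$.
\end{lemma}
\begin{proof}
Consider the vectors on $A\times B$ in which each coordinate and each vertex
degree lies between the floor and the ceiling of its value in $f=f(c;r)$. By
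total unimodularity they form an integral polytope. The function
$\sum_z|\deg(z)-1|$ is linear on it. A minimizing vertex is a graph $H$ with
$\sum_z|\deg_H(z)-1|\le\|F(c;r)\|$. Let $M$ contain the isolated edges of $H$, let
$Z$ be the set of remaining agents, and match $Z$ arbitrarily. An agent of degree
$k\ge2$ accounts, with its neighbours, for at most $k+1\le3(k-1)$ members of $Z$.
An agent of degree $0$ accounts for one. This bounds $|Z|$.

Suppose that $(x,y)$ blocks $M$ and contains no agent of either kind. The flow on
$(x,M(x))$ is positive, so $\pi_x(M(x))<c_x+1$, and hence $\pi_x(y)<c_x$.
Likewise $\pi_y(x)<c_y$. Thus $f_{(x,y)}=1$ and $(x,y)\in H$, which contradicts
$\deg_H(x)=1$.
\end{proof}

The zeros of $F$ can be very sensitive to the profile, so we regularize. Given
$\lambda\in\{1,\frac12,\frac14,\dots\}$ and a \emph{centre} $a\ge0$, let
\[
G(c;r)=F(c;r)+\lambda(c-a),\qquad N=\lceil\max\nolimits_z a_z\rceil+1/\lambda .
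\]

\begin{lemma}\label{lem:mono}
For every profile $\pi$ and all $c,c'$,
\[
\|F(c;\pi)-F(c';\pi)\|\le2\|c-c'\|\qquad\text{and}\qquad
\lambda\|c-c'\|\le\|G(c;\pi)-G(c';\pi)\|.
\]
The map $G(\cdot\,;\pi)$ has a unique zero, which lies in $[0,N]^{A\cup B}$.
\end{lemma}
\begin{proof}
Since $\pi_z$ is a bijection, changing $c_z$ to $c'_z$ changes the values
$\varphi(c_z-\pi_z(v)+1)$ by at most $|c_z-c'_z|$ in total. Each flow enters two
excesses, which gives the first inequality. For the second, let
$s_z=\sgn(c_z-c'_z)$. Then
\[
\sum_z s_z\bigl(G_z(c;\pi)-G_z(c';\pi)\bigr)
=\lambda\|c-c'\|+\sum_{e=(x,y)}(s_x+s_y)\bigl(f_e(c;\pi)-f_e(c';\pi)\bigr).
\]
Every term of the last sum is non-negative, because $f_e$ is non-decreasing in
both cutoffs. Finally, $G_z<0$ when $c_z=0$ and $G_z\ge0$ when $c_z=N$. So a zero
exists by the Poincar\'e--Miranda theorem. It is unique by the second inequality.
\end{proof}

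Let $u$ be this zero. The main step is to locate $u$ with a number of probes that
does not depend on $\lambda$. Let $\Gamma$ be the set of multiples of $1/n$ in
$[0,N]$, and let $\bar u$ be $u$ rounded down to $\Gamma$. Then
$\|u-\bar u\|\le2$ and $\|G(\bar u;\pi)\|\le6$.

A probe of $(z,v)$ yields the \emph{measured rank} $|\hat U_z(v)|+1$, which we
truncate to $[\rho_z(v)-w,\rho_z(v)+w]$. With evolving lists in mind, we allow
some measured ranks to be wrong. The \emph{admissible} ranks of $(z,v)$ are its
measured rank if it has been probed, and all integers of this interval otherwise.
A cutoff $\xi$ of $z$ \emph{exposes} $(z,v)$ if $|\xi-\rho_z(v)|\le w+1$. If it
does not, then $\varphi(\xi-k+1)$ is the same for all $k$ in the interval. A
vector of cutoffs exposes at most $2n(2w+3)\le10nw$ pairs.

For $e=(x,y)$ let $f^-_e(\xi,\xi')$ and $f^+_e(\xi,\xi')$ be the least and the
greatest flow on $e$ over all admissible ranks, when $c_x=\xi$ and $c_y=\xi'$.
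Given a tolerance $m\ge0$, we define a polytope $K$. Its variables are
\begin{itemize}
\item a distribution $p_z$ on $\Gamma$ for each agent $z$;
\item a distribution $p_e$ on $\Gamma^2$ with marginals $p_x$ and $p_y$ for each
$e=(x,y)$;
\item numbers $g_e(\xi,\xi')$ with $p_ef^-_e\le g_e\le p_ef^+_e$ pointwise.
\end{itemize}
The only other constraint is $\sum_{z,\xi}|E_z(\xi)|\le4m+6$, where
\[
E_z(\xi)=\sum_{e\ni z}\sum_{\xi'\in\Gamma}g_e(\xi,\xi')
+p_z(\xi)\bigl(\lambda(\xi-a_z)-1\bigr)
\]
and $\xi$ is placed in the coordinate of $g_e$ that belongs to $z$. At a point of
$K$, the \emph{exposure} of $(z,v)$ is the probability that a cutoff drawn from
$p_z$ exposes it.

\begin{algorithm}
\caption{\label{alg:locate}:~~Locating the regularized cutoffs}
\begin{algorithmic}[1]
\Procedure{Locate}{$\lambda,a,\gamma,m$}\Comment{All pairs start unprobed}
\For{$Q=\lceil40nw/\gamma\rceil$ iterations, while $K\ne\emptyset$}
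\If{at some point of $K$ every unprobed pair has exposure at most $\gamma$}
\State\Return the medians of the distributions $p_z$ at that point
\EndIf
\State find a distribution $\nu$ on unprobed pairs whose mean exposure exceeds
$\gamma$ on all of $K$
\State probe a pair drawn from $\nu$ and update $K$
\EndFor
\State\Return $0$
\EndProcedure
\end{algorithmic}
\end{algorithm}

If the test in line~3 of Algorithm~\ref{alg:locate} fails, then $\nu$ exists by the
minimax theorem. Both the test and the search for $\nu$ are linear programs of
size polynomial in $n$ and $N$. Medians are taken in $\Gamma$.

\begin{lemma}\label{lem:locate}
Let $\pi$ be $w$-close to $\rho$ and let $0<\gamma\le1$. With probability at
least $1-e^{-n}$, either more than $2m$ pairs exposed by $\bar u$ receive a
measured rank different from their rank in $\pi$, or \textsc{Locate} returns $c$
with
\[
\lambda\|c-u\|\le\delta:=16m+40nw\gamma+26 .
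\]
\end{lemma}
\begin{proof}
At any moment, let $r$ consist of the measured ranks of the probed pairs and the
ranks in $\pi$ of the others. These ranks are admissible. A wrong rank affects
$f(\bar u;r)$ only if $\bar u$ exposes it, and then it changes one flow by at most
$1$. So as long as at most $2m$ exposed ranks are wrong,
\begin{equation}\label{eq:feasible}
\|G(\bar u;r)\|\le4m+6 .
\end{equation}
In that case the point masses at $\bar u$, with the flows $f(\bar u;r)$, form a
point of $K$. Hence the next probe is of a new pair exposed by $\bar u$ with
conditional probability more than $\gamma$. There are at most $10nw$ such pairs,
and $Q\gamma\ge40nw$. By a Chernoff bound, the probability that $Q$ probes are
made while~\eqref{eq:feasible} holds is at most $e^{-n}$.

We may therefore assume that the procedure returns in line~4, and
that~\eqref{eq:feasible} holds at that moment. Let
$s_z(\xi)=\sgn(\xi-\bar u_z)$. By~\eqref{eq:feasible} and the constraints of $K$,
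\begin{align}
8m+12&\ge\sum_{z,\xi}s_z(\xi)\bigl(E_z(\xi)-p_z(\xi)G_z(\bar u;r)\bigr)\notag\\
&=\lambda\sum_{z,\xi}p_z(\xi)|\xi-\bar u_z|\notag\\
&\quad+\sum_{e=(x,y)}\sum_{\xi,\xi'}\bigl(s_x(\xi)+s_y(\xi')\bigr)
\bigl(g_e(\xi,\xi')-p_e(\xi,\xi')f_e(\bar u;r)\bigr).\label{eq:pairing}
\end{align}
Call a term of the last sum \emph{doubtful} if $(x,y)$ is unprobed and exposed by
both $\xi$ and $\bar u_x$, or if $(y,x)$ is unprobed and exposed by both $\xi'$ and
$\bar u_y$.

We claim that all other terms are non-negative. Suppose that
$s_x(\xi)+s_y(\xi')>0$, so that $\xi\ge\bar u_x$ and $\xi'\ge\bar u_y$. Every
admissible rank $k$ of $(x,y)$ satisfies
\[
\varphi(\xi-k+1)\ge\varphi(\bar u_x-r_x(y)+1).
\]
Indeed, if $(x,y)$ is probed or is not exposed by $\xi$, we may replace $k$ by
$r_x(y)$ on the left. If it is not exposed by $\bar u_x$, we may replace $r_x(y)$
by $k$ on the right. The same holds at $y$, so
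$f^-_e(\xi,\xi')\ge f_e(\bar u;r)$ and the term is non-negative. The case
$s_x(\xi)+s_y(\xi')<0$ is symmetric.

A doubtful term is at least $-2p_e(\xi,\xi')$. The vector $\bar u$ exposes at most
$10nw$ unprobed pairs, each of exposure at most $\gamma$. So the doubtful terms
sum to at least $-20nw\gamma$, and~\eqref{eq:pairing} gives
\[
\lambda\sum_{z,\xi}p_z(\xi)|\xi-\bar u_z|\le8m+12+20nw\gamma .
\]
A median $c_z$ of $p_z$ satisfies
$|c_z-\bar u_z|\le2\sum_\xi p_z(\xi)|\xi-\bar u_z|$. Together with
$\lambda\|\bar u-u\|\le2$, this proves the lemma.
\end{proof}

A small $\lambda$ gives a zero of small excess, but locates it poorly.
Algorithm~\ref{alg:cutoffs} therefore doubles $\lambda$ repeatedly, and moves the
centre towards the last estimate each time.

\begin{algorithm}
\caption{\label{alg:cutoffs}:~~Matching by recursive regularization, with
parameters $\gamma$ and $m$}
\begin{algorithmic}[1]
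\State $J\gets\lceil2\log_2n\rceil$, \ $a^0\gets0$
\For{$j=0,\dots,J$}\Comment{Stage $j$}
\State $\lambda_j\gets2^{j-J}$, \ $c^j\gets\textsc{Locate}(\lambda_j,a^j,\gamma,m)$,
\ $a^{j+1}\gets(a^j+c^j)/2$
\EndFor
\State probe afresh all pairs exposed by $c^J$\Comment{Stage $J+1$}
\State\Return the matching that Lemma~\ref{lem:round} gives for the measured flows
at $c^J$
\end{algorithmic}
\end{algorithm}

Every stage makes at most $Q$ probes. The bound $N$ grows by at most $1/\lambda_j$
in stage $j$, so $N\le4n^2$ throughout and the algorithm runs in polynomial time.
The next lemma allows the profile to change between stages.

\begin{lemma}\label{lem:stages}
Let $\pi^{(0)},\dots,\pi^{(J+1)}$ be profiles, and let $u^j$ be the zero of
$G^j(c)=F(c;\pi^{(j)})+\lambda_j(c-a^j)$. Suppose that for $0\le j\le J$,
\[
\lambda_j\|c^j-u^j\|\le\delta\qquad\text{and}\qquad
\|F(u^j;\pi^{(j+1)})-F(u^j;\pi^{(j)})\|\le\eta .
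\]
Then $\|F(c^J;\pi^{(J+1)})\|\le4+(J+1)(2\delta+\eta)$.
\end{lemma}
\begin{proof}
Let $R_j=\lambda_j\|u^j-a^j\|=\|F(u^j;\pi^{(j)})\|$. Let $c^*$ be the cutoffs of a
stable matching of $\pi^{(0)}$. By Lemma~\ref{lem:mono},
$\lambda_0\|u^0-c^*\|\le\|G^0(c^*)\|=\lambda_0\|c^*\|\le2$. Hence $R_0\le4$.

For $j<J$ we have
$\lambda_{j+1}(u^j-a^{j+1})=\lambda_j(u^j-a^j)+\lambda_j(u^j-c^j)$. This vector has
norm at most $R_j+\delta$, and the same identity gives
$\|G^{j+1}(u^j)\|\le\eta+\delta$. By Lemma~\ref{lem:mono},
$\lambda_{j+1}\|u^{j+1}-u^j\|\le\eta+\delta$. Therefore
$R_{j+1}\le R_j+2\delta+\eta$.

Finally $\lambda_J=1$, so $\|c^J-u^J\|\le\delta$. The first inequality of
Lemma~\ref{lem:mono} gives $\|F(c^J;\pi^{(J+1)})\|\le R_J+\eta+2\delta$.
\end{proof}

\begin{theorem}\label{thm:static2}
Given $0<\varepsilon<1$ and a profile $\rho$ that is $w$-close to an unknown
profile $\pi$, a randomized polynomial-time algorithm makes
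$O(\varepsilon^{-1}nw^3\log^2n)$ comparisons and, with high probability, returns a
matching $M$ with $\cov_\pi(M)\le\varepsilon n+O(\log n)$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:cutoffs} with $m=0$ and $\gamma=\varepsilon/(240w(J+1))$.
It makes at most $4wQ(J+2)$ comparisons, and all measured ranks are correct. By
Lemmas~\ref{lem:locate} and~\ref{lem:stages} with $\eta=0$, with high probability
$\|F(c^J;\pi)\|\le\varepsilon n/3+O(\log n)$. Now apply Lemma~\ref{lem:round}.
\end{proof}

\section{General case: evolving lists}

We return to the evolving model and set $w=4w_0=\Theta(\log n)$. The sorting
process runs on the even time-steps. From time $2S$ on, a \emph{matching process}
runs on the odd ones, in \emph{rounds} of a fixed length $q\le S/2$. The matching
computed in one round is the output during the next. So it suffices to fix a
round starting at time $T$, and to analyse its matching at a time
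$t\in[T+q,T+2q]$. Since $\bp$ and $\cov$ are at most $n^2$, bounds that hold with
high probability also hold in expectation.

\subsection{Few blocking pairs}

Let $d=\lceil n^{2/3}/\ln n\rceil$, $\Delta=\lceil n^{2/3}\rceil$ and
$q=32wdn=O(n^{5/3})$. A round, shown in Algorithm~\ref{alg:main}, simulates the
swaps that have occurred since each list was last sorted. It then probes only the
container of the simulated market.

\begin{algorithm}
\caption{\label{alg:main}:~~One round of the matching process, starting at time $T$}
\begin{algorithmic}[1]
\State $\sigma\gets$ output of the last completed sweep, \ $\rho\gets$ output of
the sweep before it
\For{$z\in A\cup B$}
\State $t_z\gets$ end of the slot that produced $\sigma_z$
\State $k_z\gets\max\{0,\lfloor\alpha(T-t_z)/(2n)\rfloor-\Delta\}$
\State $\pi'_z\gets\sigma_z$ after $k_z$ swaps at independent uniform boundaries
\State \textbf{if} $\pi'_z$ is not $w$-close to $\rho_z$ \textbf{then}
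$\pi'_z\gets\rho_z$\label{line:clip}
\EndFor
\State $C\gets C(M')$, where $M'$ is a stable matching of $\pi'$
\Comment{Lemma~\ref{lem:container}}
\For{$z\in A\cup B$}\Comment{The \emph{turn} of $z$}
\State probe $(z,v)$ for every $v$ paired with $z$ in $C$
\EndFor
\State\Return a matching $\hat M\subseteq C$ minimizing $\est(\hat M)$\label{line:min}
\end{algorithmic}
\end{algorithm}

Here $\est(M)$ is the number of pairs $(x,y)$ with $y\in\hat U_x(M(x))$ and
$x\in\hat U_y(M(y))$. The probes take at most $16wdn=q/2$ comparisons. Every line
except line~\ref{line:min} runs in polynomial time.

Theorem~\ref{thm:static1} does not apply directly. The simulation starts from
$\sigma$, which has errors, and the lists keep changing during the round. We
handle both problems with two auxiliary profiles. Let $\theta_z$ be the true list
of $z$ at time $t_z$, and consider the first $k_z$ entries of the tape of $z$ that
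are unused at that time. Swapping at these boundaries turns $\sigma_z$ into a
list $\pi^\circ_z$, and turns $\theta_z$ into a list $\pi^*_z$. Let $M^\circ$ be
the first matching in $C$, in a fixed order, that minimizes $\bp_{\pi^\circ}$.

Let $N_z$ be the number of swaps in the list of $z$ between times $t_z$ and $T$.
It is binomial with mean $\alpha(T-t_z)/(2n)=O(n\log n)$. So with high probability
\begin{equation}\label{eq:counts}
k_z\le N_z\le k_z+2\Delta\qquad\text{for all }z.
\end{equation}
Suppose that $\cE$ and~\eqref{eq:counts} hold. Then $\pi^*_z$ is the true list at
some moment between $t_z$ and $T$. The $k_z$ swaps carry the occupant of each
position by at most $w_0$, so $\pi^\circ_z$ is $w_0$-close to $\sigma_z$. In turn,
$\sigma_z$ is $w_0$-close to $\theta_z$, and $\theta_z$ is $2w_0$-close to
$\rho_z$. Hence $\pi^\circ$ and $\pi^*$ are both $w$-close to $\rho$. The
probability estimates below are not conditioned on $\cE$; we intersect with it
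afterwards.

\begin{claim}\label{cl:one}
With high probability, $\bp_{\pi^\circ}(M^\circ)=O(n^{2/3}\log^2n)$.
\end{claim}
\begin{proof}
Condition on the schedule and, for each $z$, on the entries of its tape used by
time $t_z$. This fixes $\rho$ and $\sigma$. Apply the replacement of
line~\ref{line:clip} to $\pi^\circ$ as well. The resulting profile and $\pi'$ are
independent samples from one product distribution on profiles $w$-close to
$\rho$. With high probability the replacement leaves $\pi^\circ$ unchanged.
Theorem~\ref{thm:static1} gives the bound $O(wn\sqrt{(\log d)/d})$, as required.
\end{proof}

\begin{claim}\label{cl:two}
With high probability,
$\bp_{\pi^*}(M^\circ)\le\bp_{\pi^\circ}(M^\circ)+O(n^{2/3}\log^2n)$.
\end{claim}
\begin{proof}
Condition on everything before the sweep that produced $\sigma$. This fixes $\rho$
and $\cC$. For $C'\in\cC$, call an event of that sweep \emph{critical for $C'$} if
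it hits the list of an agent $z$ during the slot of $z$, at a boundary within $3w$
of $\rho_z(v)$ for some $v$ paired with $z$ in $C'$. The events are independent,
and the expected number of critical ones is at most
\[
\sum_z\alpha L\,\frac{(6w+1)\deg_{C'}(z)}{2n(n-1)}=O(dw\log n).
\]
By Theorem~\ref{thm:conc}(a) and a union bound over the at most $e^h$ containers,
with high probability each of them has $O(dw\log n+h)=O(n^{2/3}\log n)$ critical
events. In particular this holds for $C$.

Suppose that the list of $z$ has no event critical for $C$, and let
$v=M^\circ(z)$. By Lemma~\ref{lem:merge}, if $\sigma_z(v')\ne\theta_z(v')$, then a
swap occurred in the slot within $2w_0+1\le w$ of $\rho_z(v')$. So every $v'$ with
$|\rho_z(v')-\rho_z(v)|\le2w$, including $v$, has the same rank in $\sigma_z$ and
$\theta_z$. It then has the same rank in $\pi^\circ_z$ and $\pi^*_z$.
With~\eqref{eq:far} this gives $U(\pi^\circ_z,v)=U(\pi^*_z,v)$. For each of the
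remaining $O(n^{2/3}\log n)$ agents, the two sets differ in at most $4w$ members.
\end{proof}

\begin{claim}\label{cl:three}
With high probability,
\[
\est(M^\circ)\le\bp_{\pi^*}(M^\circ)+O(n^{2/3})\qquad\text{and}\qquad
\bp_{\pi^t}(\hat M)\le\est(\hat M)+O(n^{2/3}).
\]
\end{claim}
\begin{proof}
Each member of $\hat U_z(M^\circ(z))\setminus U(\pi^*_z,M^\circ(z))$ was swapped
with $M^\circ(z)$ after the list was $\pi^*_z$, and by time $T+q$. Condition on the
schedule, the algorithm's coins, and the tape entries up to those that define
$\pi^*$. This fixes $M^\circ$ and leaves the later entries independent and
uniform. If~\eqref{eq:counts} holds, at most $4n\Delta+\alpha q$ of them are used
by time $T+q$. Given the earlier ones, an entry on the tape of $z$ moves
$M^\circ(z)$ with probability at most $2/(n-1)$. Theorem~\ref{thm:conc}(a) gives
the first inequality.

Similarly, each member of $U(\pi^t_z,\hat M(z))\setminus\hat U_z(\hat M(z))$ was
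swapped with $\hat M(z)$ between the start of the turn of $z$ and time $t$. The
turns are disjoint intervals that are fixed at time $T$. An event hits the agent
whose turn it is with probability $1/(2n)$, so with high probability $O(q/n)$
events do. For the later swaps, condition on the schedule, the coins and the tape
entries used by time $T$, which fixes the turns. Condition also, for each $z$, on
its entries used by the end of its turn. This fixes $\hat M$ and leaves the later
entries independent and uniform. At most $2\alpha q$ of them are used by time $t$.
As before, with high probability only $O(q/n)=O(n^{2/3})$ of them move the partner
in $\hat M$ of the list's owner.
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $c_0$ such that, for any initial lists and any time-step
$t\ge c_0n^2\log n$, the sorting process together with Algorithm~\ref{alg:main}
maintains a matching with $O(n^{2/3}\log^2n)$ blocking pairs, in expectation and
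with high probability.
\end{theorem}
\begin{proof}
We have $\est(\hat M)\le\est(M^\circ)$ by the choice of $\hat M$. Combine this with
Claims~\ref{cl:one}, \ref{cl:two} and~\ref{cl:three}.
\end{proof}

\subsection{A polynomial-time algorithm}

Now let a round consist of one run of Algorithm~\ref{alg:cutoffs}, where $\rho$ is
the output of the last sweep completed by time $T$. We take $\gamma=w/\sqrt n$ and
give each stage $\ell=8wQ$ time-steps. Thus $q=(J+2)\ell=O(n^{3/2}\log^2n)$. We
set
\[
m=\Bigl\lceil6\alpha\ell\,\frac{4w+7}{n-1}\Bigr\rceil=\Theta(\sqrt n\log^2n).
\]

\begin{theorem}\label{thm:poly}
There is a constant $c_0$ such that, for any initial lists and any time-step
$t\ge c_0n^2\log n$, this polynomial-time algorithm maintains a matching $M$ with
$\cov_{\pi^t}(M)=O(\sqrt n\log^3n)$, in expectation and with high probability.
\end{theorem}
\begin{proof}
Call a swap at boundary $i$ of the list of $z$ \emph{near} a vector $c$ if
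$|i-c_z|\le2w+3$. For a fixed $c$, an event is near $c$ with probability at most
$(4w+7)/(n-1)$. Suppose that $\cE$ holds and that $(z,v)$ is exposed by $c$, or by
its rounding to $\Gamma$. Then every swap that moves $v$ in the list of $z$ is near
$c$.

Let $\pi^{(j)}$ be the profile at the start of stage $j$, and let $u^j$ be as in
Lemma~\ref{lem:stages}. The vector $u^j$ is determined when stage $j$ starts. So by
Theorem~\ref{thm:conc}(a), except with probability $2^{-m}$, at most $m$ swaps of
that stage are near $u^j$. These swaps affect at most $2m$ pairs $(z,v)$.

This has two consequences on $\cE$. First, a probe of $(z,v)$ measures
$\pi^{(j)}_z(v)$ unless $v$ has been moved in that list during the stage. So at
most $2m$ pairs exposed by $\bar u^j$ receive a wrong rank, and
Lemma~\ref{lem:locate} gives $\lambda_j\|c^j-u^j\|\le\delta=O(m)$. Second, at most
$2m$ flows at $u^j$ differ between $\pi^{(j)}$ and $\pi^{(j+1)}$, so we may take
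$\eta=4m$. By a union bound over the stages and Lemma~\ref{lem:stages}, with high
probability
\[
\|F(c^J;\pi^{(J+1)})\|=O(m\log n).
\]

The vector $c^J$ is determined when stage $J+1$ starts. With high probability,
$O(m\log n)$ swaps between that moment and time $t$ are near it. Let $r$ consist of
the ranks measured in stage $J+1$, completed by those of $\pi^{(J+1)}$. By the same
count as above, $\|F(c^J;r)\|=O(m\log n)$. If the list of $z$ had no swap near
$c^J$ in this period, then
$\varphi(c^J_z-r_z(v)+1)=\varphi(c^J_z-\pi^t_z(v)+1)$ for all $v$. So by
Lemma~\ref{lem:round}, some set of $O(m\log n)$ agents meets every blocking pair
at time $t$.
\end{proof}

\begin{remark}\label{rem:adv}
Neither theorem extends to swaps chosen by an oblivious adversary, even for
$\alpha=1$. Let $16$ divide $n$. Give each of $n/2$ agents $x\in A$ two private
agents of $B$, who rank $x$ first and are the top two choices of $x$. Unless $x$
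is matched to its first choice, they form a blocking pair. These pairs are
disjoint.

In each of the $k=n/16$ time-steps before a given time $t$, the adversary picks
one such $x$ uniformly at random. It then tosses a coin, and swaps either the top
two or the bottom two agents in the list of $x$. Earlier it swaps only at the
bottom. Fix one of these $k$ events and consider the run in which it is omitted.
With probability at least $1-2k/(n/2)=3/4$, its agent is neither queried during
these $k$ time-steps of that run nor picked by another of the $k$ events. The
output then does not depend on the coin, so it misses the first choice of this
agent with probability at least $1/2$. Hence every algorithm has
$\E[\bp]\ge\E[\cov]\ge3k/8=\Omega(n)$ at time $t$.
\end{remark}

\end{document}
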